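\documentclass[10pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}

\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mF}{\mathbb F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}

\title{\bf On Periodic Points and the\\ Manin--Mumford Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pink and Roessler derived the Manin--Mumford conjecture from a theorem on
subvarieties invariant under an isogeny. We show that the case needed for the
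conjecture comes down to a fact of linear algebra: after one initial passage to a
power, an invertible operator in characteristic zero is a polynomial in each of its
positive powers. The resulting proof uses no cohomology, no intersection theory and
no theory of varieties of general type. It also does without Weil's Riemann
hypothesis and Serre's theorems on Galois representations. A dimension count then
gives Hrushovski's theorem for abelian varieties in full.

\medskip
\noindent{\bf Mathematics Subject Classification:} 14K12.

\noindent{\bf Keywords and Phrases:} Manin--Mumford conjecture, Periodic points,
Invariant subvarieties.
\end{abstract}

\section{Introduction}

Call a translate of an abelian subvariety a \emph{coset}. Our aim is a short proof of
the following theorem, known as the Manin--Mumford conjecture.

\begin{theor}\label{MM}
Let $X$ be a closed subvariety of an abelian variety $A$ over $\Qb$, and let
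$\Tor(A)$ be the torsion subgroup of $A$. Then the Zariski closure of
$X\cap\Tor(A)$ is a finite union of cosets $X_i$. In particular, the $X_i$ lie in $X$
and
$$X\cap\Tor(A)=\bigcup_i X_i\cap\Tor(A).$$
\end{theor}

The theorem is due to Raynaud \cite{Ra}. Hindry \cite{Hi} obtained it from Serre's
results on homotheties in the image of Galois, Ullmo \cite{Ul} and Zhang \cite{Zh}
from the equidistribution of small points, and Pila and Zannier \cite{PiZa} by
counting rational points on analytic sets. Hrushovski \cite{Hr} deduced it from a
result on difference equations, Theorem~\ref{H} below, which he proved by model
theory. Pink and Roessler \cite{PR1} reduced that result to one on invariant
subvarieties, Theorem~\ref{Inv} below (see \cite{PR2} for generalisations). They
proved the latter with the theorems of Ueno and Matsumura on varieties of general
type, and they passed to Theorem~\ref{MM} with a deep theorem of Serre.

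The simplest earlier proof known to us is Roessler's \cite{Ro}, which includes
contributions of Oesterl\'e and Pink. It replaces Serre's theorem by a lemma of
Boxall \cite{Box} and a fact about formal groups. It handles invariant subvarieties
by passing to $\mathbb C$ and computing with cycle classes in singular cohomology, as
in a remark of \cite{PR1}. That computation needs a stronger hypothesis on
eigenvalues, which is verified by Weil's Riemann hypothesis, and it does not give
Theorem~\ref{H}.

\medskip

The present proof rests on the following observation. After an isogeny $F$ has been
replaced by a suitable power, every irreducible subvariety \emph{through the origin}
that is invariant under some power of $F$ is invariant under $F$ itself. Now let $Z$
be irreducible with $F(Z)=Z$, and let $z\in Z$ be a periodic point of any period. The
observation applies to $Z-z$ and gives
$$Z-F(z)=Z-z .$$
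So $F-1$ maps all periodic points of $Z$ into the stabilizer of $Z$. This is all the
geometry that Theorem~\ref{MM} requires. As the size of the eigenvalues plays no
role, the Riemann hypothesis drops out together with the cohomology. We use only
basic commutative algebra, valuation theory and standard properties of abelian
varieties, including good reduction at almost all primes and the finite generation of
the endomorphism ring.

In Section~2 we prove Theorem~\ref{H}, starting with the case needed for
Theorem~\ref{MM}. In Section~3 we deduce Theorem~\ref{MM}. No result of \cite{PR1} or
\cite{Ro} is assumed in these proofs.

\medskip

Several ideas are borrowed. The reduction of Theorem~\ref{H} to Theorem~\ref{Inv} is
that of \cite{PR1}. Section~3 follows the plan of \cite{Ro}, with a shorter proof of
Boxall's lemma and with the fact about formal groups proved directly. The idea of
studying $Z-z$ in the infinitesimal neighbourhoods of the origin appears in work of
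Pillay and Ziegler \cite{PZ}, Pillay \cite{Pi}, and Kowalski and Pillay \cite{KP}.
There it is combined with maps to Grassmannians and with linear difference equations,
neither of which we need. Lemma~\ref{root} is related to the bounds for periods of
subvarieties that Bell, Ghioca and Tucker \cite{BGT} obtain by $p$-adic analysis, and
its hypothesis is Borel's condition of neatness \cite[\S17]{Bor}. What we believe to
be new is the argument with periodic points displayed above, and the dimension count
which extends it to the general case.

\section{Hrushovski's theorem via periodic points}

Throughout this section the ground field $K$ is algebraically closed of
characteristic zero. We identify varieties with their sets of $K$-points, allow them
to be reducible, and use the Zariski topology. For a closed subvariety $Z$ of an
abelian variety $A$, we write $\Stab(Z)$ for the algebraic subgroup
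$\{a\in A: Z+a=Z\}$. The kernel of multiplication by $N$ is written $A[N]$.

\begin{theor}[Hrushovski]\label{H}
Let $\sigma$ be an automorphism of $K$. Let $A$ be an abelian variety and
$X\subset A$ a closed subvariety, both defined over the fixed field $K^\sigma$. Let
$P\in\mZ[T]$ be a monic polynomial that vanishes at no root of unity, and put
$\Gamma=\{x\in A: P(\sigma)x=0\}$. Then the closure of $X\cap\Gamma$ is a finite
union of cosets.
\end{theor}

\noindent{\bf Proof.}
Let $P=T^n+a_{n-1}T^{n-1}+\dots+a_0$. We may take $n\ge1$, since otherwise
$\Gamma=0$. Define a map $u:\Gamma\to A^n$ and an endomorphism $F$ of $A^n$ by
$$u(x)=(x,\sigma x,\dots,\sigma^{n-1}x),\qquad
F(x_0,\dots,x_{n-1})=\Bigl(x_1,\dots,x_{n-1},-\sum_{i<n}a_ix_i\Bigr).$$
Then $P(F)=0$, so no eigenvalue of $F$ on $\Lie A^n$ is a root of unity. Moreover
$F(u(x))=u(\sigma x)$ for $x\in\Gamma$. Since $\sigma$ permutes $X\cap\Gamma$ and $F$
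is continuous and closed, the closure $Y$ of $u(X\cap\Gamma)$ satisfies $F(Y)=Y$. The
first projection maps $Y$ onto the closure of $X\cap\Gamma$, and it maps cosets to
cosets. It therefore suffices to prove the next theorem.

\begin{theor}[Pink--Roessler]\label{Inv}
Let $F$ be an endomorphism of an abelian variety $A$ over $K$, and suppose that no
root of unity is an eigenvalue of $F$ on $\Lie A$. Then every closed subvariety $Y$
with $F(Y)=Y$ is a finite union of cosets.
\end{theor}

\begin{rem}\label{dense}
A point is \emph{periodic} if it is fixed by $F^r$ for some $r\ge1$. If $K$ is
algebraic over $K^\sigma$, as it will be in Section~3, then every $x\in\Gamma$ has a
finite orbit under $\sigma$, and so $u(x)$ is periodic. Thus Theorem~\ref{MM} needs
Theorem~\ref{Inv} only in the case where the periodic points of $Y$ are dense in $Y$.
\end{rem}

\noindent{\bf Proof of Theorem \ref{Inv}.}
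The abelian subvarieties $F^j(A)$ contain $Y$ and decrease with $j$. Replacing $A$ by
the smallest of them, we may assume that $F$ is an isogeny. In characteristic zero,
an endomorphism is an isogeny exactly when it is invertible on $\Lie A$. Hence
$F^r-1$ is an isogeny for every $r\ge1$, and the eigenvalues of $F$ on $\Lie A$ are
non-zero. Let $\Lambda\subset K^\times$ be the group that they generate. Its torsion
subgroup has finite order $m$. Replacing $F$ by $F^m$, we may assume that
\emph{$\Lambda$ is torsion-free}. These properties pass to all powers of $F$.

The images of the irreducible components of $Y$ are closed and irreducible, and they
cover $Y$. So $F$ permutes these components. Let $Z$ be one of them, and replace $F$
by a power for which $F(Z)=Z$. Put $S=\Stab(Z)$. We have to show that $Z$ is a coset.

\begin{lemma}\label{root}
Let $W\subset A$ be closed and irreducible, with $0\in W$. If $F^r(W)=W$ for some
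$r\ge1$, then $F(W)=W$.
\end{lemma}

\begin{proof}
Let $(\mathcal O,\fm)$ be the local ring of $A$ at $0$, and let
$\fa\subset\mathcal O$ be the ideal of $W$. Fix $k\ge1$, and let $f$ be the linear
operator induced by $F^*$ on the finite-dimensional space $\mathcal O/\fm^k$. Its
eigenvalues lie in $\Lambda$, because $\fm^j/\fm^{j+1}=\Sym^j((\Lie A)^\vee)$.

We claim that $f$ is a polynomial in $f^r$. Let
$\mu=\prod_\lambda(T-\lambda)^{n_\lambda}$ and $\nu$ be the minimal polynomials of
$f$ and $f^r$. Then $\mu(T)$ divides $\nu(T^r)$. Since $\lambda$ is a simple root of
$T^r-\lambda^r$, it follows that $\nu$ vanishes to order at least $n_\lambda$ at
$\lambda^r$. The numbers $\lambda^r$ are distinct, as $\Lambda$ is torsion-free. Hence
$\deg\nu\ge\deg\mu$, and the inclusion $K[f^r]\subset K[f]$ is an equality.

The subspace $(\fa+\fm^k)/\fm^k$ is stable under $f^r$, and hence under $f$. By
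Krull's intersection theorem,
$$F^*\fa\subset\bigcap_k(\fa+\fm^k)=\fa .$$
So the closed set $F^{-1}(W)$ contains a neighbourhood of $0$ in $W$, and therefore
all of $W$. As $F$ is finite, $F(W)=W$.
\end{proof}

\begin{lemma}\label{per}
The periodic points of $Z$ lie in finitely many translates of $S$.
\end{lemma}

\begin{proof}
If $z\in Z$ is periodic, Lemma~\ref{root} applies to $Z-z$ and gives
$Z-F(z)=Z-z$. Thus $z$ lies in the algebraic subgroup $H=(F-1)^{-1}(S)$. Since $F-1$
is an isogeny, $\dim H=\dim S$. Applying $F$ to the equation $Z+s=Z$ shows that
$F(S)\subset S$, so $S\subset H$. Hence $S$ has finite index in $H$.
\end{proof}

Suppose that the periodic points of $Y$ are dense in $Y$. Then the same holds for the
component $Z$, and Lemma~\ref{per} gives $\dim Z\le\dim S$. But $Z$ is irreducible and
contains a translate of the identity component of $S$, so it equals that translate.
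This settles the case of Remark~\ref{dense}. \emph{A reader who wants only
Theorem~\ref{MM} can now go to Section~3.}

\medskip

For the general case we need a supply of periodic points.

\begin{lemma}\label{coset}
If $C$ is a coset with $F^r(C)=C$ for some $r\ge1$, then the periodic points of $C$
are dense in $C$.
\end{lemma}

\begin{proof}
Write $C=c+B$ with $B$ an abelian subvariety. The isogeny $F^r-1$ maps $B=C-C$ into
itself, hence onto itself. So there is $b\in B$ with $(F^r-1)b=F^r(c)-c$, and the
point $c-b\in C$ is periodic. If $N$ is prime to $|\Ker F|$, then $F$ permutes the
finite group $A[N]$, so every point of $c-b+B[N]$ is periodic. As $N$ varies, these
points form a dense subset of $C$.
\end{proof}

We now argue by induction on $\dim Y$, and suppose that $Z$ is not a coset. Let
$Z_k=Z+\dots+Z$, with $k\ge1$ summands. This set is closed and irreducible, and it
satisfies $F(Z_k)=Z_k$ and $Z_k+S=Z_k$.

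For some $k$ we have $\dim Z_{k+1}=\dim Z_k$, and then $Z_k+z=Z_{k+1}$ for all
$z\in Z$. The group $\Stab(Z_k)$ thus contains $Z-Z$, and hence $Z_k-Z_k$. So this
$Z_k$ is a translate of its stabilizer and, being irreducible, is a coset. Let $C$ be
the first coset in the sequence $Z_1,Z_2,\dots$, and let $W$ be the term before it.
Then $C=Z+W$. Also $\dim W<\dim C$, since otherwise $W$ would be a translate of $C$.

Fix $z_0\in Z$. Let $t\in C$ be a periodic point outside $z_0+W$, say with
$F^r(t)=t$, and put
$$V=Z\cap(t-W).$$
This closed set is non-empty because $t\in Z+W$. It does not contain $z_0$, so
$\dim V<\dim Z$. Since $F^r(V)\subset V$, the closed sets $F^{rj}(V)$ decrease with
$j$, and they stabilize at a non-empty set $V'$ with $F^r(V')=V'$. By induction the
irreducible components of $V'$ are cosets. They are permuted by $F^r$, so by
Lemma~\ref{coset} there is a periodic point $z\in V'$. We then have $z\in Z$ and
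$t\in z+W$.

By Lemma~\ref{per} and the equation $W+S=W$, only finitely many sets $z+W$ arise in
this way. Together with $z_0+W$, they contain all periodic points of $C$. As
$\dim W<\dim C$, this contradicts Lemma~\ref{coset}. Theorems~\ref{Inv} and~\ref{H}
are proved. \qed

\section{Deduction of the Manin--Mumford conjecture}

We begin with the fact about finite fields that takes the place of the Riemann
hypothesis.

\begin{lemma}\label{frob}
Let $A_0$ be an abelian variety over $\mF_q$, with Frobenius endomorphism $\varphi$.
Then $Q(\varphi)=0$ for some monic $Q\in\mZ[T]$ that vanishes at no root of unity.
\end{lemma}

\begin{proof}
The endomorphism ring of an abelian variety is a finitely generated $\mZ$-module
\cite[\S19, Thm.~3]{Mu}. So there is a monic $Q\in\mZ[T]$ with $Q(\varphi)=0$, and we
take one of least degree. Suppose that $Q=\Phi R$, where $\Phi$ is the $m$-th
cyclotomic polynomial. Then $(\varphi^m-1)R(\varphi)=0$, so $R(\varphi)$ maps the
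connected variety $A_0$ into the finite set $A_0(\mF_{q^m})$. Hence $R(\varphi)=0$,
contrary to the choice of $Q$.
\end{proof}

Now let $X\subset A$ be as in Theorem~\ref{MM}. Passing to an irreducible component
of the closure of $X\cap\Tor(A)$, we may assume that $X$ is irreducible and that its
torsion points are dense. We must show that $X$ is a coset. The image of $X$ in
$A/\Stab(X)$ has the same two properties, and its stabilizer is trivial. If this
image is a coset, it is a point. Then $X$ is an irreducible translate of $\Stab(X)$,
hence a coset. So we may also assume that $\Stab(X)=0$.

Take a number field $L$ over which $A$ and $X$ are defined, and a prime $\fp$ of good
reduction for $A$, with residue characteristic $p$. After enlarging $L$ and replacing
$\fp$ by a prime above it, we may assume that all points of $A[p^2]$ are rational
over $L$. Let $\mF_q$ be the residue field of $\fp$. Let $\mathcal A$ be the abelian
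scheme extending $A$ over the local ring of $\fp$, and let $A_0$ be its special
fibre.

Extend the $\fp$-adic valuation to a valuation $v$ of $\Qb$, normalized by
$v(L^\times)=\mZ$, and put $e=v(p)$. Let $\rho:A(\Qb)\to A_0(\overline{\mF}_q)$ be the
reduction homomorphism. Let $I\subset\Gal(\Qb/L)$ be the inertia group of $v$, and
let $\sigma$ be an element of the decomposition group that induces the $q$-th power
map on the residue field. Then $\sigma$ normalizes $I$, the valuation $v$ takes
integer values on non-zero elements fixed by $I$, and
$$\rho(\sigma x)=\varphi(\rho(x)),\qquad \rho(\tau x)=\rho(x)\quad\text{for }\tau\in I.$$

\begin{lemma}\label{ker}
Let $y$ be a torsion point with $\rho(y)=0$. Then the order of $y$ is a power of $p$.
If $y$ is fixed by $I$, then $p^ey=0$.
\end{lemma}

\begin{proof}
Let $J$ be the ideal of the zero section in the local ring of $\mathcal A$ at the
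origin of $A_0$. For $y\in\Ker\rho$ put $w(y)=\min_{g\in J}v(g(y))$. Then $w(y)>0$,
and $w(y)=\infty$ only for $y=0$. Multiplication by an integer $n$ on $\mathcal A$
acts as $n$ on $J/J^2$, so
$$v\bigl(g(ny)-n\,g(y)\bigr)\ge 2w(y)\qquad\text{for all }g\in J.$$
For $y\ne0$ this shows that $w(ny)\ge w(y)$, that $w(py)>w(y)$, and that
$w(y)\le v(n)$ if $ny=0$.

Let $y\ne0$ be a torsion point in $\Ker\rho$, and let $\ell$ be a prime dividing its
order. For a multiple $y'$ of $y$ of order $\ell$ we get
$0<w(y)\le w(y')\le v(\ell)$. Hence $\ell=p$ and $w(y)\le e$. If $y$ is fixed by $I$
and $p^ey\ne0$, then $w(y)<w(py)<\dots<w(p^ey)$ are $e+1$ integers between $1$ and
$e$, which is impossible.
\end{proof}

The next two lemmas treat the torsion points that are fixed by $I$ and those that are
not.

\begin{lemma}\label{unr}
There is a monic $P\in\mZ[T]$, vanishing at no root of unity, such that
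$P(\sigma)x=0$ for every torsion point $x$ fixed by $I$.
\end{lemma}

\begin{proof}
Take $Q$ from Lemma~\ref{frob}. For $x$ as in the statement, $Q(\sigma)x$ is a
torsion point fixed by $I$, and its reduction is $Q(\varphi)\rho(x)=0$. By
Lemma~\ref{ker} it lies in $A[p^e]$. Choose $m\ge1$ such that $\sigma^m$ acts
trivially on this finite group. Then $P=(T^m-1-p^e)\,Q$ has the required properties.
\end{proof}

\begin{lemma}[after Boxall]\label{ram}
If a torsion point $x$ is not fixed by $I$, then $\tau x-x$ has order exactly $p$ for
some $\tau\in I$.
\end{lemma}

\begin{proof}
Choose $\tau\in I$ that moves $x$. Replacing $\tau$ by a power, we may assume that the
orbit of $x$ under $\tau$ has prime length $\ell$. The point $y=\tau x-x$ is a
non-zero torsion point in $\Ker\rho$, so its order is a power of $p$ by
Lemma~\ref{ker}. The operator $1+\tau+\dots+\tau^{\ell-1}$ kills every multiple of
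$y$. On $A[p^2]$ this operator is multiplication by the prime $\ell$, so it kills no
point of order $p^2$. Hence $y$ has order $p$.
\end{proof}

We can now finish the proof. Since $X$ is irreducible and $\Stab(X)=0$, the finite
union
$$X'=\bigcup_{0\ne a\in A[p]}X\cap(X-a)$$
is a proper closed subset of $X$. So the torsion points of $X\smallsetminus X'$ are
dense in $X$. As $X$ is stable under $I$, Lemma~\ref{ram} shows that each of these
points is fixed by $I$. By Lemma~\ref{unr} they all lie in $\Gamma=\Ker P(\sigma)$.
Thus $X\cap\Gamma$ is dense in $X$, and Theorem~\ref{H}, in the case of
Remark~\ref{dense}, shows that $X$ is a coset. This proves Theorem~\ref{MM}. \qed

\end{document}
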